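\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\sign}{sign}

\title[Critical mass in flux--saturated Keller--Segel models]{Critical mass, Dirac masses and solitons in flux--saturated Keller--Segel models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35K65, 35B44, 35B40, 92C17}
\keywords{Flux saturation, Keller--Segel, critical mass, Dirac masses, solitons}

\begin{document}

\begin{abstract}
We determine the global dynamics of the one--dimensional Keller--Segel system with porous--media flux--saturated diffusion. Let $M$ be the mass, $c$ the saturation speed and $a$ the sensitivity. The vanishing viscosity method selects a unique global solution for every finite measure. If $M>2c/a$, every solution blows up in finite time, and each singularity is a Dirac mass of weight at least $2c/a$. If $M<2c/a$, every solution converges to a soliton. We also settle the critical case. Arias, Campos and Soler conjectured that a compactly supported supercritical solution becomes a single Dirac mass at an explicit time $T^*$. We show that this is false in general and true under an asymptotically sharp condition, and that total collapse always occurs by time $2T^*$, with optimal factor $2$.
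\end{abstract}
\maketitle

\section{Introduction}

In Keller--Segel models, cells spread by diffusion and gather in response to a signal that they produce. With linear diffusion in the plane, the outcome depends on the total mass, and blow--up takes the form of Dirac masses \cite{BDP,SS,DS}. On the line, linear diffusion always prevents blow--up. Flux--saturated diffusion \cite{Ro,ACM,CCCSS} changes this balance: it moves cells at a bounded speed, while the speed of attraction grows with the mass.

We study the system
\begin{equation}\label{s}
u_t=\big(u\,\Phi(u^{m-1}u_x)-aS_xu\big)_x,\qquad -S_{xx}=u,\qquad x\in\R,\ t>0,
\end{equation}
where $a>0$, $m\ge0$ and
\begin{equation}\tag{$H$}
\Phi\in C^2(\R)\text{ is odd},\qquad \Phi'>0,\qquad \lim_{y\to\infty}\Phi(y)=c\in(0,\infty).
\end{equation}
The relativistic heat equation corresponds to $m=0$ and $\Phi(y)=y/\sqrt{1+y^2}$. For a cell distribution $\mu$ we take
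$$S_x(x)=-\tfrac12\int\sign(x-y)\,d\mu(y),\qquad \sign0=0.$$
Other choices add a function of time to $S_x$, which amounts to a moving frame.

\begin{remark}
Put $g=\Phi^{-1}$ and $G(r)=\int_0^rg$. Then $G(c)=\int_0^\infty(c-\Phi)\in(0,\infty]$. The hypothesis $\Phi'(y)=O(y^{-3})$ of \cite{ACS} implies $G(c)<\infty$. We assume $G(c)<\infty$ only where this is stated.
\end{remark}

System \eqref{s} was analyzed by Arias, Campos and Soler \cite{ACS}. For data that are Lipschitz and bounded away from zero on an interval $[\xi_-,\xi_+]$ of length $\ell_0$, they construct a solution for a short time \cite[Theorems 2.1 and 3.2]{ACS}. In our frame its two fronts are
\begin{equation}\label{fronts}
\sigma_\pm(t)=\xi_\pm\pm(c-aM/2)t,\qquad \ell(t):=\sigma_+(t)-\sigma_-(t)=\ell_0+(2c-aM)t .
\end{equation}
They also find the traveling waves. Extrapolating \eqref{fronts}, they expect the support to grow without bound when $M<M_c$ and conjecture \cite[Section 3.2]{ACS} that the solution is a Dirac mass at time $T^*$ when $M>M_c$, where
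$$M_c=\frac{2c}{a},\qquad T^*=\frac{\ell_0}{aM-2c}.$$
Global boundedness, the formation of Dirac masses and the large time behavior are left open there.

We call a datum \emph{regular} if it belongs to $L^1\cap L^\infty$, is positive and locally Lipschitz on an open interval (bounded or not), and vanishes elsewhere. Our results are the following.
\begin{enumerate}
\item \emph{Global solutions and regularity.} The viscous approximations converge, for every finite measure, to a continuous semiflow (Theorem \ref{flow}). For regular data the solution satisfies \eqref{s} for all time and is classical inside its support away from its atoms. It extends the local solution of \cite{ACS} (Theorem \ref{reg}).
\item \emph{Blow--up and the support.} At positive times the only singularities are atoms of mass at least $M_c$. They never lose mass, and they appear in finite time whenever $M>M_c$ (Theorem \ref{atoms}). A compactly supported supercritical solution blows up by time $T^*$ and is a single atom by time $2T^*$. We give a necessary condition and a sufficient condition for the first blow--up to occur at $T^*$, and the two agree in the limit of concentrated data. The law \eqref{fronts} holds up to blow--up when $m=0$ and $G(c)<\infty$, but fails for large times when $m>0$ and $M<M_c$ (Theorem \ref{supp}).
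\item \emph{Traveling waves.} If $M<M_c$, every solution is bounded for $t>0$ and converges to the soliton of mass $M$, exponentially fast for compactly supported data. If $M=M_c$, every solution other than a Dirac mass stays bounded and converges to a soliton when $G(c)<\infty$. It converges to a Dirac mass when $G(c)=\infty$ (Theorem \ref{asy}).
\end{enumerate}

The closest other results concern models in which the chemotactic flux is saturated too. For radial solutions in balls, Bellomo and Winkler \cite{BW1,BW2} found a critical mass in one dimension: solutions are global below it, and some solutions blow up above it. See \cite{CMY} for extensions and \cite{Zh} for entropy solutions of the fully parabolic model. Further traveling waves are constructed in \cite{CPSV}. For one--dimensional quasilinear systems without saturation, Cao and Fuest \cite{CF} prove an $\e$--regularity criterion and rule out a critical mass for a range of exponents. Thresholds for subshocks in Burgers equations with saturating dissipation go back to \cite{KR}.

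We use mass coordinates, as in \cite{CCM,ACS}. The uniform contraction of quantile functions is an idea from \cite{CGT}, and the convergence of semigroups through their resolvents is from \cite{CL,BP}. Lemma \ref{two} is a localized form of Kruzhkov's two--point method and of gradient estimates by intersection counting; see \cite{AC,Cl}. The velocity that we obtain for atoms is the one familiar from aggregation equations \cite{JV}.

For data that are not regular, ``solution'' means the limit given by Theorem \ref{flow}. It is the unique continuous extension of the solutions with regular data. We do not prove that it satisfies entropy inequalities of the type used in \cite{ACM}.

\section{The dual problem}

Let $\mu\ge0$ have mass $M\in(0,\infty)$. We label the cells by $\eta\in I=(-M/2,M/2)$ and identify $\mu$ with its quantile function
$$X(\eta)=\inf\{x:\mu((-\infty,x])>\eta+M/2\},$$
which is $-\infty$ to the left of $I$ and $+\infty$ to the right. Atoms correspond to intervals on which $X$ is constant. The L\'evy distance $d(X,Y)$ is the infimum of the $h>0$ such that $X\le Y(\cdot+h)+h$ and $Y\le X(\cdot+h)+h$ on $\R$. It metrizes narrow convergence and is at least half the difference of the masses. On measures of a given mass it is complete and bounded by the uniform distance.

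Put
$$P(v)=\frac{v^{-(m+1)}}{m+1},\qquad Q=P^{-1},\qquad p(w)=-\frac1{Q'(w)}=((m+1)w)^{\frac{m+2}{m+1}} .$$
For a smooth density let $v=X_\eta=1/u$ and $w=P(v)$. Then $w_\eta=u^{m-1}u_x$ and $S_x=-\eta$, so \eqref{s} becomes
\begin{equation}\label{dual}
X_t=-a\eta-\Phi(w_\eta).
\end{equation}

We add the viscosity $\e(u^mu_x)_x$, that is, we replace $\Phi$ by $\Phi_\e(y)=\Phi(y)+\e y$. Let $g_\e=\Phi_\e^{-1}$ and $G_\e(r)=\int_0^rg_\e$. Then $|g_\e|\uparrow|g|$ on $(-c,c)$, and $g_\e(r)\ge(r-c)/\e$ for $r\ge c$. With $z=\Phi_\e(w_\eta)$ and $A_\e X=a\eta+z$, the approximate problem is
\begin{equation}\label{visc}
X_t+A_\e X=0\ \text{ in }I,\qquad w=\e\ \text{ on }\partial I .
\end{equation}
It implies
\begin{equation}\label{w}
v_t=-z_\eta-a,\qquad w_t=p(w)(z_\eta+a).
\end{equation}
Below, $C$ and $\kappa$ denote positive constants independent of $\e$.

\begin{lemma}\label{comp}
Let $X,Y$ be $C^{2,1}$ on $[s,T]\times[\alpha,\beta]$, with $X_\eta,Y_\eta>0$ and $X_t+A_\e X\le0\le Y_t+A_\e Y$. Assume that $X\le Y$ at time $s$ and that, at each time,
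$$X\le Y\text{ or }X_\eta\ge Y_\eta\ \text{ at }\alpha,\qquad X\le Y\text{ or }X_\eta\le Y_\eta\ \text{ at }\beta .$$
Then $X\le Y$.
\end{lemma}
\begin{proof}
At a positive maximum of $X-Y-\kappa(t-s)$ we have $X_\eta=Y_\eta$ and $X_{\eta\eta}\le Y_{\eta\eta}$, even at an endpoint. Hence $A_\e X\ge A_\e Y$, which contradicts $(X-Y)_t\ge\kappa$.
\end{proof}

Let $\D_\e$ be the set of $X\in C^3(\bar I)$ with $X_\eta>0$, $w\ge\e$ in $I$ and $w=\e$ on $\partial I$. For data in $\D_\e$ the maximum principle gives $w\ge\e$. Lemma \ref{comp}, applied to time translates, gives $\|X_t(t)\|_\infty\le\|A_\e X(0)\|_\infty$, and this bounds $w_\eta$ and $w$ for fixed $\e$. So the equation for $w$ stays uniformly parabolic. By the classical theory \cite[Chapters V--VI]{LSU}, \eqref{visc} has a unique global solution with values in $\D_\e$, with $w_\eta$ continuous up to $t=0$ and $w\in C^{2,1}$ for $t>0$.

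An \emph{approximating family} for $\mu_0$ is a family $X_0^\e\in\D_\e$ of mass $M$ such that $X_0^\e\to\mu_0$ in $d$ and
$$\|A_\e X_0^\e\|_\infty\le\Lambda:=c+1+aM/2 .$$
Such families exist. If the quantile $f$ is smooth with $f'>0$ on $\bar I$, bring $P(f')$ down to $\e$, with slope of order $1/\e$ and at most $1/\e$, in two layers of width $O(\e)$. Then $X_0^\e\to f$ uniformly. The general case follows by a diagonal argument. For compactly supported data we take $X_0^\e$ uniformly bounded. For regular data we take $w_0^\e$ bounded, and locally Lipschitz and locally bounded away from zero in $I$, all uniformly in $\e$. We write $X^\e,\mu^\e_t,u^\e,w^\e$ for the resulting solutions, and drop $\e$ when no confusion is possible. Note that $|X^\e_t|\le\Lambda$.

\begin{theorem}\label{flow}
For every $\mu_0$, the measures $\mu^\e_t$ converge in $d$, locally uniformly in $t\ge0$, to a limit $\mu_t$ that does not depend on the approximating family. The maps $\mu_0\mapsto\mu_t$ form a mass--preserving semiflow. The quantile $X$ is $\Lambda$--Lipschitz in $t$, and for any two data, of equal masses or not,
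\begin{equation}\label{levy}
d(\mu_t,\nu_t)\le(1+at)\,d(\mu_0,\nu_0).
\end{equation}
\end{theorem}
\begin{proof}
Convergence is proved in the Appendix. The semiflow property follows because $X^\e(s)$ is an approximating family for $\mu_s$.

For \eqref{levy}, let $X^1,X^2$ solve \eqref{visc} with masses $M_1,M_2$, and let $h>d(X^1(0),X^2(0))$. The function $Y=X^2(t,\eta+h)+h+aht$ solves $Y_t+A_\e Y=0$. We compare it with $X^1$ on $[-M_1/2,M_2/2-h]$. At the left end $w^1=\e\le w^2$, and at the right end $w^2=\e\le w^1$. Lemma \ref{comp} gives $X^1\le Y$. Exchange the two solutions and let $\e\to0$.
\end{proof}

Our basic barriers are the \emph{arches}
$$\omega_{\eta_0,\rho}(\eta)=\e+\frac{G_\e(a\rho)-G_\e(a(\eta-\eta_0))}{a},\qquad|\eta-\eta_0|\le\rho .$$
They are stationary solutions of \eqref{w} with $z=-a(\eta-\eta_0)$, and the corresponding $X$ translates with velocity $-a\eta_0$. If $a\rho<c$, they converge as $\e\to0$ to a positive profile of height $G(a\rho)/a$. If $a\rho>c$, they tend to $+\infty$ locally uniformly in $|\eta-\eta_0|<\rho$. For an arch $\omega$ over $J\subset\bar I$,
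\begin{equation}\label{kato}
t\mapsto\int_J(v-Q(\omega))_+\,d\eta\quad\text{is nonincreasing.}
\end{equation}
To see this, multiply $v_t=-(z-\Phi_\e(\omega_\eta))_\eta$ by $\chi(\omega-w)$ and integrate by parts, where $\chi$ is a nondecreasing approximation of the Heaviside function that vanishes on $(-\infty,0]$.

The two local estimates that we need come from one lemma.

\begin{lemma}\label{two}
Let $\phi$ be continuous on $[0,T]\times[\alpha,\beta]$ and $C^1$ for $t>0$, with $\phi(0,\cdot)$ nondecreasing. Put $r(t)=r_0-Lt$. Assume that, for $t>0$:
\begin{enumerate}
\item[(a)] there is a function $R$, with $|R|\le L$, such that $\phi_t\le R$ at interior local maxima of $\phi(t,\cdot)$ and $\phi_t\ge R$ at interior local minima;
\item[(b)] $R(t,\eta)\le R(t,\eta')$ whenever $\eta<\eta'$ and $\phi(t,\eta)>\phi(t,\eta')$;
\item[(c)] $\phi\le-r(t)$ or $\phi_\eta>0$ at $\alpha$, and $\phi\ge r(t)$ or $\phi_\eta>0$ at $\beta$.
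\end{enumerate}
Then $\phi_\eta\ge0$ wherever $|\phi|<r(t)$.
\end{lemma}
\begin{proof}
It suffices to show that, for $\kappa>0$ and $\eta\le\eta'$,
$$\Gamma=\min\{\phi(t,\eta),r(t)\}-\max\{\phi(t,\eta'),-r(t)\}-\kappa t\le0 .$$
Otherwise $\Gamma$ has a positive maximum at a time $t>0$. Among the maximizing pairs at that time, choose one for which $\phi(t,\eta)-\phi(t,\eta')$ is largest. Then $\eta<\eta'$, $\eta$ is a local maximum with $\phi>-r(t)$, and $\eta'$ is a local minimum with $\phi<r(t)$. By (c), both are interior. By (a) and (b), the left time derivative of $\Gamma$ is at most $R(t,\eta)-R(t,\eta')-\kappa<0$, a contradiction.
\end{proof}

\begin{lemma}\label{sup}
Let $0<M'<M_c$. There is $C$, depending only on $M',M,a,m,\Phi$, such that $\mu^\e_s([x_0-r,x_0+r])\le M'$ implies
$$u^\e(t,x)\le C\Big(1+\frac1{t-s}\Big)\qquad\text{for }t>s,\quad|x-x_0|+C(t-s)<r .$$
\end{lemma}
\begin{proof}
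Take $s=0$ and $x_0=0$. The interval $J=\{\eta\in\bar I:|X(0,\eta)|\le r\}$ has length at most $M'$, and other labels do not reach the region in question if $C\ge\Lambda$. Let $\eta_J$ be its midpoint. Fix $\theta>0$ with $c':=(a+\theta)M'/2<c$, and set
\begin{equation}\label{bar}
\bar w=\e+P(\theta(t+t_0))+\frac{G_\e(c')-G_\e((a+\theta)(\eta-\eta_J))}{a+\theta},\qquad Y=\int_{\eta_J}^\eta Q(\bar w).
\end{equation}
Since $|Q'|$ decreases, $0\le Y_{\eta t}\le\theta$. Also $|Y|\le\theta M'(t+t_0)$. For small $t_0>0$, the function $\phi=X-Y$ is increasing at $t=0$.

The function $R=-A_\e Y-Y_t=-a\eta+(a+\theta)(\eta-\eta_J)-Y_t$ satisfies (a) with $L=\Lambda+\theta M'$. It satisfies (b) because $R_\eta=\theta-Y_{\eta t}\ge0$. At an end of $J$, either $X(0,\cdot)=\mp r$, or $w=\e<\bar w$ and so $\phi_\eta>0$. Thus (c) holds with $r_0=r-\theta M't_0$. Lemma \ref{two} gives $w\le\bar w$ where $|\phi|<r_0-Lt$. Let $t_0\to0$.
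\end{proof}

\begin{lemma}\label{grad}
If $w^\e\le K$ on $[0,T]\times[\eta_0-2\rho,\eta_0+2\rho]$ and $|w^\e_\eta|\le K$ there at $t=0$, then $|w^\e_\eta|\le C(K,T,\rho)$ for $t\le T$ and $|\eta-\eta_0|<\rho/2$.
\end{lemma}
\begin{proof}
Let $B=a\max_{[0,K]}p'$, $y(t)=y_0e^{Bt}$ and $\phi=\eta-\eta_0-w/y(t)$. By \eqref{w}, $w_t\ge ap(w)$ where $w_{\eta\eta}\ge0$, and $w_t\le ap(w)$ where $w_{\eta\eta}\le0$. So (a) holds with $R=(Bw-ap(w))/y(t)$ and $L=BK/y_0$. Condition (b) holds because $R$ is nondecreasing in $w$. Take $r_0=\rho$, and $y_0\ge K$ so large that $K/y_0$ and $LT$ are at most $\rho/4$. Lemma \ref{two} gives $w_\eta\le y(t)$. The lower bound follows by reflection.
\end{proof}

\section{Blow--up, Dirac masses and the support}

We first bound the velocity of the cells.

\begin{lemma}\label{speed}
Let $\alpha<\beta$ belong to $\bar I$, let $s<t$, and put $c_{\alpha\beta}=\max\{c,a(\beta-\alpha)/2\}$. If $\beta=M/2$, or if $w^\e(\cdot,\beta)$ is bounded on $[s,t]$ uniformly in $\e$, then
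$$X(t,\alpha+)\ge X(s,\alpha+)-(a\alpha+c_{\alpha\beta})(t-s).$$
If $\alpha=-M/2$, or if $w^\e(\cdot,\alpha)$ is bounded in the same sense, then
$$X(t,\beta-)\le X(s,\beta-)-(a\beta-c_{\alpha\beta})(t-s).$$
\end{lemma}
\begin{proof}
Let $\alpha<\alpha'<\beta$, $\rho>c_{\alpha\beta}/a$ and $\eta_0=\alpha'+\rho$. The arch $\omega=\omega_{\eta_0,\rho}$ equals $\e$ at $\alpha'$ and tends to $+\infty$ locally uniformly on $(\alpha',\beta]$. By Lemma \ref{comp}, for small $\e$,
$$X^\e(\tau,\eta)\ge X^\e(s,\alpha')-a\eta_0(\tau-s)-\int_\eta^\beta Q(\omega)\qquad\text{on }[s,t]\times[\alpha',\beta].$$
Let $\e\to0$, then $\eta,\alpha'\downarrow\alpha$ and $\rho\downarrow c_{\alpha\beta}/a$. The second inequality is symmetric.
\end{proof}

Define the blow--up time $T_b\in[0,\infty]$ as the first $t\ge0$ at which $\mu_t$ has an atom of mass at least $M_c$. The set of such times is closed, by narrow continuity.

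\begin{theorem}\label{atoms}
Let $\mu_0$ be arbitrary.
\begin{enumerate}
\item[(i)] For $t>0$ we have $\mu_t=\sum_jm_j\delta_{x_j}+u\,dx$, with every $m_j\ge M_c$. The density is bounded in a space--time neighborhood of each $(t,x)$ with $x\notin\{x_j\}$, and $\|u(t)\|_\infty$ is locally bounded on $(0,T_b)$.
\item[(ii)] If $X(s,\cdot)$ is constant on an open interval of length at least $M_c$, then so is $X(t,\cdot)$, on the same interval, for all $t>s$.
\item[(iii)] Let $\mu_0([x_1,x_2])\ge M'>M_c$ and $T'=(x_2-x_1)/(aM'-2c)$. Then $T_b\le T'$, and $\mu_t$ has an atom of mass at least $M'$ for all $t\ge2T'$.
\end{enumerate}
In particular, every solution with $M>M_c$ forms a Dirac mass in finite time.
\end{theorem}
\begin{proof}
\underline{Step 1}: \emph{Proof of} (i). Suppose $\mu_t(\{x_0\})<M_c$. Choose $r$ and $M'$ with $\mu_t([x_0-2r,x_0+2r])<M'<M_c$. Then $\mu^\e_s([x_0-r,x_0+r])\le M'$ for $s$ near $t$ and small $\e$. By Lemma \ref{sup}, $u^\e$ is bounded near $(t,x_0)$ uniformly in $\e$. If $t<T_b$, the same $r$ and $M'$ can be used for all $x_0$.

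\smallskip\noindent
\underline{Step 2}: \emph{Proof of} (ii). If the length exceeds $M_c$, apply \eqref{kato} on any compact subinterval $J$ with $|J|>M_c$. We have $\int_Jv^\e(s)\to0$, and $Q(\omega)\to0$ locally uniformly inside $J$. So $X(t,\cdot)$ is constant inside $J$. If the length equals $M_c$, add a mass $\delta$ to the atom at time $s$ and let $\delta\to0$, using \eqref{levy}.

\smallskip\noindent
\underline{Step 3}: \emph{The first blow--up}. Let $0<s<t<T_b$. By Step 1, $w^\e$ is bounded on $[s,t]\times\bar I$. Apply Lemma \ref{speed} on short intervals of labels and let $s\to0$. For all $\alpha<\beta$ we obtain
\begin{equation}\label{cone}
X(t,\alpha+)\ge X(0,\alpha+)-(a\alpha+c)t,\qquad X(t,\beta-)\le X(0,\beta-)-(a\beta-c)t .
\end{equation}
Choose $(\alpha,\beta)$ of length $M'$ and mapped by $X(0,\cdot)$ into $[x_1,x_2]$. Subtraction gives $0\le x_2-x_1-(aM'-2c)t$. Hence $T_b\le T'$.

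\smallskip\noindent
\underline{Step 4}: \emph{Free labels}. Assume that the datum is regular. Placing small arches under $w^\e_0$, we see that $w^\e$ is bounded away from zero on $[0,\infty)\times K$ for each compact $K\subset I$. Thus $X$ is locally Lipschitz on $[0,\infty)\times I$, and $X^\e\to X$ locally uniformly.

Call $\eta\in I$ \emph{free at time $t$} if $X(t,\eta)$ is not an atom of $\mu_t$. By (ii) and continuity, $\eta$ is then free at all earlier times. For small $\tau$, comparison in \eqref{w} gives $w^\e(\tau)\le P(Q(\max w^\e_0)-a\tau)$. Together with Step 1, this shows that $w^\e$ is bounded near $[0,t]\times\{\eta\}$ uniformly in $\e$. Since there are finitely many atoms, every interval on which $X(t,\cdot)$ is not constant contains a free label.

\smallskip\noindent
\underline{Step 5}: \emph{Collapse}. For a regular datum, take $(\alpha,\beta)$ as in Step 3. If $X(t,\cdot)$ is not constant there, choose a free label $\eta_0\in(\alpha,\beta)$ and apply Lemma \ref{speed} to $(\alpha,\eta_0)$ and $(\eta_0,\beta)$. Since $c_{\alpha\eta_0}+c_{\eta_0\beta}\le c+aM'/2$,
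$$0<X(t,\beta-)-X(t,\alpha+)\le x_2-x_1-(aM'/2-c)t,$$
so $t<2T'$. Regular data are dense, and the mass of the largest atom is upper semicontinuous under narrow convergence. The general case therefore follows from \eqref{levy}.
\end{proof}

By a \emph{two--front solution} on $[0,T]$ we mean one whose quantile $Y$ is continuous on $[0,T]\times\bar I$, is a $C^{2,1}$ solution of \eqref{dual} with $Y_\eta>0$ in $(0,T]\times I$, and satisfies $Y(t,\pm M/2)=\sigma_\pm(t)$. The solutions of \cite{ACS} are of this type.

\begin{theorem}\label{reg}
Let the datum be regular. Then $T_b>0$ and the support of $\mu_t$ is an interval. For $t>0$, at its interior points other than atoms, $u$ is positive, of class $C^{2,1}$, and satisfies \eqref{s}. In the sense of distributions on $(0,\infty)\times\R$,
$$\partial_t\mu+\partial_x(V\mu)=0,\qquad V=\begin{cases}aS_x-\Phi(u^{m-1}u_x)&\text{off the atoms},\\ aS_x&\text{on the atoms}.\end{cases}$$
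Every two--front solution with the same datum coincides with $u$.
\end{theorem}
\begin{proof}
\underline{Step 1}: \emph{Regularity}. Step 4 above shows that $T_b>0$ and that the support is an interval. Near a free label, that step and Lemma \ref{grad} bound $w^\e$, $1/w^\e$ and $w^\e_\eta$. The function $y=w^\e_\eta$ solves the locally uniformly parabolic equation $y_t=(p(w)\Phi_\e'(y)y_\eta+ap(w))_\eta$. The interior H\"older and Schauder estimates \cite[Chapters III--IV]{LSU} then bound $w^\e$ in $C^{2+\gamma,1+\gamma/2}$ for some $\gamma>0$. So \eqref{dual} and \eqref{s} hold classically there in the limit.

\smallskip\noindent
\underline{Step 2}: \emph{Motion of the atoms}. Follow an atom $x(t)$ that contains a given label. Its interval of labels $(\alpha(t),\beta(t))$ increases with $t$. Apply Lemma \ref{speed} with $\alpha=\alpha(s)$ and with free labels $\beta\downarrow\beta(t)$, or with $\beta=M/2$ if $\beta(t)=M/2$. With the symmetric inequality, this gives
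$$-\frac a2\big(\alpha(s)+\beta(t)\big)\le\frac{x(t)-x(s)}{t-s}\le-\frac a2\big(\alpha(t)+\beta(s)\big).$$
Hence $x'=-a(\alpha+\beta)/2=aS_x(x)$ for almost every $t$. Thus $X_t=V(t,X)$ almost everywhere. Differentiating $\int_I\zeta(t,X)\,d\eta$ for a test function $\zeta$ gives the distributional equation.

\smallskip\noindent
\underline{Step 3}: \emph{Uniqueness}. Let $Y$ be a two--front solution on $[0,T]$, and assume first that $T<T_b$. For small $s,h>0$ consider
$$E=Y(t,\eta)-X^\e(t,\eta+h)-aht\qquad\text{on }[s,T]\times[-M/2,M/2-h].$$
For small $\e$ we have $E_\eta<0$ at the right end, so $E(t,\cdot)$ has no maximum there. At the left end, $E_t=z^\e-c\le\e w^\e_\eta(t,\eta+h)$. At an interior maximum, $w^\e_\eta(t,\eta+h)\le P(Y_\eta)_\eta(t,\eta)$, and again $E_t\le\e w^\e_\eta(t,\eta+h)$. At a maximum point, $w^\e_\eta(t,\eta+h)$ is bounded above: by Lemma \ref{grad} if $\eta\le0$, and by the interior regularity of $Y$ if $\eta\ge0$. Therefore $\max E(t)\le\max E(s)+C\e$.

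Letting $\e$, $s$ and $h$ tend to zero in this order gives $Y\le X$. By symmetry $Y=X$. Finally, $T\ge T_b$ is impossible, since $Y(T_b)=X(T_b)$ would then have an atom.
\end{proof}

\subsection{Dynamics of the support and total collapse}

Let $\mu_0$ have compact support, with convex hull $[\xi_-,\xi_+]$ of length $\ell_0>0$. Define its \emph{front density} $\uu$ as the largest number such that
$$\mu_0([\xi_-,x])\ge\uu\,(x-\xi_-),\qquad\mu_0([x,\xi_+])\ge\uu\,(\xi_+-x)\qquad\text{for }x\in[\xi_-,\xi_+].$$
Then $\uu\,\ell_0\le M$, and $\uu>0$ for the data of \cite{ACS}. By \eqref{cone}, $\mu_t$ is supported in $[\sigma_-(t),\sigma_+(t)]$ for $t\le T_b$.

\begin{theorem}\label{supp}
\begin{enumerate}
\item[(i)] If $M>M_c$, then $T_b\le T^*$, and $\mu_t$ is a fixed Dirac mass for $t\ge2T^*$. The factor $2$ cannot be replaced by a smaller one independent of $M$.
\item[(ii)] Let $M>M_c$. If $T_b=T^*$, then $\uu\ge1/(aT^*)$. Conversely, suppose that for some $\theta\in(0,a)$
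\begin{equation}\label{suff}
\uu^{\,m+1}\ge\frac1{((a-\theta)T^*)^{m+1}}+\frac{(m+1)G(c)}{\theta}.
\end{equation}
Then $T_b=T^*$, the support has endpoints $\sigma_\pm(t)$ for all $t\le T^*$, and $\mu_{T^*}=M\delta_{(\xi_-+\xi_+)/2}$.
\item[(iii)] If $m=0$, $G(c)<\infty$ and $\uu>0$, then for any $M$ the support has endpoints $\sigma_\pm(t)$ for all $t\le T_b$. If $m>0$ and $M<M_c$, the support remains in a bounded set.
\end{enumerate}
\end{theorem}
\begin{proof}
\underline{Step 1}: \emph{Proof of} (i) \emph{and of the necessary condition}. The two time bounds are Theorem \ref{atoms}(iii) with $M'=M$. The final atom is at rest by Lemma \ref{speed} with $(\alpha,\beta)=I$.

For $\mu_0=\frac M2(\delta_{-1}+\delta_1)$ with $M>2M_c$, the same lemma on the two halves of $I$ gives $X(t,0+)-X(t,0-)\ge2-aMt/2$. So there is no total collapse before the time
$$4/(aM)=2T^*(1-M_c/M)>T^*.$$
By \eqref{levy}, this lower bound holds for nearby regular data up to an arbitrarily small error. Now let $M\to\infty$.

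If $T_b=T^*$, Theorem \ref{atoms}(iii) gives $T^*(a\mu_0([x,\xi_+])-2c)\le\xi_+-x$. Subtracting this from $T^*(aM-2c)=\ell_0$ gives $aT^*\mu_0([\xi_-,x))\ge x-\xi_-$. The other end is symmetric.

\smallskip\noindent
\underline{Step 2}: \emph{Comparison at a front}. Write $s=\eta+M/2$. Let $T<T_b$, and let $Y^\e$ satisfy on $[0,T]\times\bar I$
\begin{equation}\label{front}
Y^\e_t+A_\e Y^\e\ge0,\qquad Y^\e(t,-M/2)=\sigma_-(t),\qquad\frac{\ell(t)}{\ell_0\uu}\le Y^\e_\eta\le q(t),
\end{equation}
with $q$ bounded and independent of $\e$. We claim that
\begin{equation}\label{pinch}
X(t,\eta)\le\sigma_-(t)+q(t)(\eta+M/2),\qquad X(t,\eta)\ge\sigma_+(t)-q(t)(M/2-\eta).
\end{equation}
Fix $\delta>0$, and compare $X^\e$ with $Y^\e+\delta$ on $[-M/2,\beta]$, where $\beta<M/2$ is close to $M/2$ and $\e$ is small. They are ordered at $t=0$, because $X(0,\eta)\le\xi_-+s/\uu$. At the left end, $X^\e_\eta=Q(\e)\ge Y^\e_\eta$. At $\beta$, we have $X^\e\le\sigma_++o(1)\le Y^\e+\delta$, because $\uu\,\ell_0\le M$. Lemma \ref{comp} gives the first inequality in \eqref{pinch}. The second follows by reflection. In particular, the support has endpoints $\sigma_\pm(t)$.

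\smallskip\noindent
\underline{Step 3}: \emph{The sufficient condition}. Put $q(t)=(a-\theta)(T^*-t)$. Condition \eqref{suff} says that $Q(P(q(0))+G(c)/\theta)\ge1/\uu$. It implies $q(0)>\ell_0/M$, that is, $\theta<2c/M$. Define
\begin{equation}\label{Y}
Y^\e=\sigma_-(t)+\int_0^sQ\big(P(q(t))+h(s')\big)\,ds',\qquad h(s)=\frac{G_\e(c)-G_\e(c-\theta s)}\theta .
\end{equation}
Then $0\le h\le G(c)/\theta$ and $A_\e Y^\e=a\eta+c-\theta s$. The expression $Y^\e_t+A_\e Y^\e$ vanishes at $s=0$. Its $\eta$--derivative is $Y^\e_{\eta t}+a-\theta$, which is nonnegative because $|Q'|$ decreases. Moreover,
$$q(t)\ge Y^\e_\eta\ge\frac{q(t)}{q(0)}\,Q\Big(P(q(0))+\frac{G(c)}\theta\Big)\ge\frac{\ell(t)}{\ell_0\uu}.$$
So \eqref{pinch} holds for $t<T_b$, and also for $t=T_b$ (by continuity, or directly if $T_b=0$).

Suppose $T_b<T^*$. Apply \eqref{pinch} at the two ends of an interval of labels of length $M_c$ on which $X(T_b,\cdot)$ is constant. We get $\ell(T_b)\le q(T_b)(M-M_c)$, that is, $a(M-M_c)\le(a-\theta)(M-M_c)$. This is false, so $T_b=T^*$.

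\smallskip\noindent
\underline{Step 4}: \emph{Proof of} (iii). For $m=0$ put $\lambda=1+G(c)$, $b(t)=b_0e^{-\lambda t}$ and
$$Y^\e=\sigma_-(t)+\int_0^{s/b(t)}\frac{d\xi}{\psi(\xi)},\qquad\psi(\xi)=1+G_\e(c)-G_\e((c-\xi)_+)\in[1,\lambda].$$
With $\xi=s/b(t)$ we find $Y^\e_t+A_\e Y^\e=as-c+\lambda\xi/\psi(\xi)+(c-\xi)_+\ge0$. Also $1/(\lambda b)\le Y^\e_\eta\le1/b$. Hence \eqref{front} holds if $b_0$ is small.

If $m>0$ and $M<M_c$, the function $\int_0^\eta Q(\omega_{0,M/2})$ is a stationary solution of \eqref{visc}. It is bounded uniformly in $\e$, because $\omega_{0,M/2}\ge\kappa\operatorname{dist}(\eta,\partial I)$ and $Q$ is integrable at $0$. By Lemma \ref{comp}, $X^\e$ stays at a bounded distance from it.
\end{proof}

\begin{remark}
For the data of \cite{ACS}, $\uu\le u_0(\xi_\pm)$. So blow--up occurs strictly before $T^*$ as soon as one of the two jumps is smaller than $1/(aT^*)$. By Step 1, even the continued solution need not be a Dirac mass at time $T^*$.

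On the other hand, the dilations $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ preserve $M$ and $aT^*\uu$, and they multiply $\uu$ by $\lambda$. If $G(c)<\infty$ and $aT^*\uu>1$, then \eqref{suff} holds for all large $\lambda$. If $aT^*\uu<1$, then $T_b<T^*$ for every $\lambda$. In this sense the two conditions in (ii) are sharp. For a constant density, $aT^*\uu=M/(M-M_c)>1$.
\end{remark}

\section{Traveling waves and large time behavior}

Let $M\le M_c$, with $G(c)<\infty$ if $M=M_c$. Put
$$w_*(\eta)=\frac{G(aM/2)-G(a\eta)}a,\qquad Z_k(\eta)=\int_0^\eta Q(w_*+k),$$
and let $U_k$ be the density with quantile $Z_k$. Here $k=0$ if $M<M_c$, and $k\ge0$ if $M=M_c$. These are the profiles of \cite[Section 4]{ACS}, which are at rest in our frame. The soliton $U_0$ is continuous, while $U_k$ has two jumps for $k>0$. Let $x(t)=X(t,0)$ be the median of $\mu_t$.

\begin{theorem}\label{asy}
Let $\mu_0$ be any measure of mass $M\le M_c$.
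\begin{enumerate}
\item[(i)] If $M<M_c$, then $\|u(t)\|_\infty\le C(1+1/t)$, where $C$ depends on the datum only through $M$, and $u(t,x(t)+\cdot)\to U_0$ in $L^1\cap L^\infty$. If $\mu_0$ has compact support, then $\mu_t$ converges exponentially fast, in the $1$--Wasserstein distance, to a fixed translate of $U_0$.
\item[(ii)] If $M=M_c$, $G(c)<\infty$ and $\mu_0$ is not a Dirac mass, then $u$ is bounded on $[t_0,\infty)\times\R$ for each $t_0>0$, and $u(t,x(t)+\cdot)\to U_k$ in $L^1$ for some $k\ge0$. If moreover $\mu_0$ has compact support and $\uu^{\,m+1}>(m+1)G(c)/a$, then $u(t)$ converges to the soliton with support $[\xi_-,\xi_+]$.
\item[(iii)] If $M=M_c$ and $G(c)=\infty$, then $\mu_t$, translated by $-x(t)$, converges narrowly to $M\delta_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
An inequality for $w$ in the limit stands for the corresponding inequality for the measure $X_\eta$. In this form, bounds on $w^\e$ pass to the limit.

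Let $\tilde w$ be a centered arch over an interval $J$, plus a nonnegative constant, and set
$$\mathcal H=\int_{\tilde w}^{w}\frac{r-\tilde w}{p(r)}\,dr\ge0,\qquad e=(w_\eta-\tilde w_\eta)\big(\Phi_\e(w_\eta)-\Phi_\e(\tilde w_\eta)\big)\ge0 .$$
Let $E(t)$ be either $\{w<\tilde w\}$ or $\{w>\tilde w\}$, and suppose that it contains neither end of $J$. By \eqref{w},
\begin{equation}\label{ent}
\frac d{dt}\int_{E}\mathcal H=-\int_{E}e=:-D .
\end{equation}
Where $w<\tilde w$ we have $\mathcal H\le\tilde w\,(v-Q(\tilde w))$. Where $|\tilde w_\eta|\le N$ we have
\begin{equation}\label{coer}
e\ge\kappa_N\min\{|w_\eta-\tilde w_\eta|,|w_\eta-\tilde w_\eta|^2\}.
\end{equation}
On the part of $E$ where $|\tilde w_\eta|\le N$, the integral of $|w_\eta-\tilde w_\eta|$ is therefore at most $C(D+\sqrt D)$.

\smallskip\noindent
\underline{Step 1}: \emph{Lower bound}. Take $\rho<M/2$, $\tilde w=\omega_{0,\rho}$ and $E=\{w<\tilde w\}$. Initially $\int_E\mathcal H\le C(X_0^\e(\rho)-X_0^\e(-\rho))\le C$. As long as $\max(\tilde w-w)\ge\delta$, \eqref{coer} bounds $D$ from below. So $w\ge\tilde w-\delta$ at some time before a time $T(\rho,\delta)$ independent of $\e$, and by comparison at all later times. In the limit,
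\begin{equation}\label{low}
w\ge\frac{G(a\rho)-G(a\eta)}a-\delta\qquad\text{for }|\eta|\le\rho,\ t\ge T(\rho,\delta).
\end{equation}
If $M=M_c$ and $G(c)=\infty$, we let $\rho\to M/2$ and find that $X_\eta\to0$ locally uniformly. This proves (iii).

\smallskip\noindent
\underline{Step 2}: \emph{Subcritical convergence}. If $M<M_c$, Lemma \ref{sup} applies with $M'=M$ and any $r$. It gives the stated bound on $u$. Its proof gives $w\le\bar w$, with $\bar w$ as in \eqref{bar} for $J=\bar I$ and $t_0=0$. Let $t\to\infty$ and then $\theta\to0$, and use \eqref{low}. We obtain $w(t)\to w_*$ uniformly on $I$, and hence $X(t)-x(t)\to Z_0$ locally uniformly. Since $w_*$ vanishes on $\partial I$, it follows that $u(t,x(t)+\cdot)\to U_0$ uniformly. Conservation of mass gives convergence in $L^1$.

\smallskip\noindent
\underline{Step 3}: \emph{The exponential rate}. Let $\mu_0$ have compact support. Take $\tilde w=\omega_{0,M/2}$, $\psi=w-\tilde w$, $s=\operatorname{dist}(\eta,\partial I)$ and $t\ge1$. Then $\kappa s\le\tilde w\le C$, $|\tilde w_\eta|\le C$ and $w\le C$. By \eqref{kato}, $\int_I(v-Q(\tilde w))_+\le C$. Adding the two cases of \eqref{ent}, we see that $H=\int_I\mathcal H$ satisfies $H'=-D$, now with $D=\int_Ie$.

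Let $\psi_1$ be the integral of $|\psi_\eta|\mathbf 1_{\{|\psi_\eta|\le1\}}$ from the nearest end of $I$. By \eqref{coer} and the inequalities of Cauchy--Schwarz and Hardy,
$$|\psi|\le\psi_1+CD,\qquad\psi_1\le C\sqrt{sD},\qquad\int_I\frac{\psi_1^2}{s^2}\le CD .$$
Where $w\ge\tilde w/2$ we use $p(r)\ge\kappa r^2$, valid for bounded $r$, to get
$$\mathcal H\le C\log\Big(1+\frac{\psi^2}{s^2}\Big)\le C\frac{\psi_1^2}{s^2}+C\log\Big(1+\frac{CD^2}{s^2}\Big).$$
The integral of the right side is at most $CD$. Where $w<\tilde w/2$ we have $\kappa s\le\tilde w\le C\sqrt{sD}+CD$. Hence $\tilde w\le CD$ and $\mathcal H\le CD\,(v-Q(\tilde w))_+$ there. Altogether $H\le CD$. The same pointwise bounds on $\mathcal H$, with $|\psi|\le C$, give $H(1)\le C$. So $H$ decays exponentially, uniformly in $\e$.

Finally, $X_t=\Phi_\e(\tilde w_\eta)-\Phi_\e(w_\eta)$ is bounded by $\Lambda$, so $X_t^2\le Ce$. Therefore $\int_t^{t+1}\|X_t\|_{L^1(I)}\le C\sqrt{H(t)}$. Letting $\e\to0$, we conclude that $X(t)$ converges exponentially in $L^1(I)$, whose norm is the $1$--Wasserstein distance. By Step 2 the limit is a translate of $Z_0$.

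\smallskip\noindent
\underline{Step 4}: \emph{The critical case}. Under the assumptions of (ii), $T_b>0$. So $w^\e(t_0)\le C$ for small $t_0>0$. Comparison with $\omega_{0,M/2}+C$ gives a bound for all later times. Let $k$ be the infimum of the numbers $k'$ such that $w(t)\le w_*+k'$ for all large $t$. By \eqref{low}, $k\ge0$. We claim that
\begin{equation}\label{len}
\limsup_{t\to\infty}\big(X(t,\rho)-X(t,-\rho)\big)\le Z_k(\rho)-Z_k(-\rho)\qquad\text{for }\rho<M/2 .
\end{equation}

For $k=0$ this follows from \eqref{low}. For $k>0$ take $\tilde w=\omega_{0,M/2}+k/2$, $E=\{w>\tilde w\}$ and $\psi=(w-\tilde w)_+$. The entropy in \eqref{ent} is bounded at time $t_0$. By Fatou's lemma, $D_*=\liminf_{\e\to0}D$ is integrable on $(t_0,\infty)$.

Given $0<\delta<k/4$, choose $\rho$ so close to $M/2$ that $\int_{|\eta|>\rho}|\tilde w_\eta|\le\delta$ for all $\e$. This is possible because $G(c)<\infty$. For $\eta<-\rho$ we have $(\psi_\eta)_-\le\tilde w_\eta+e\mathbf 1_E/(a\rho)$, as one sees by separating the cases $w_\eta\ge0$ and $w_\eta<0$. The symmetric bound holds for $\eta>\rho$. Integrating from a maximum point of $\psi$, and using \eqref{coer} on $[-\rho,\rho]$, we get
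$$\psi\ge\max\psi-\delta-C(D+\sqrt D)\qquad\text{on }[-\rho,\rho].$$
By comparison, $\max\psi$ is nonincreasing in time. The definition of $k$ therefore gives $\liminf_{\e\to0}\max\psi(t)\ge k/2$ for every $t\ge t_0$. Thus $w(t)\ge w_*+k-2\delta$ on $[-\rho,\rho]$ whenever $D_*(t)$ is small enough. Every large time lies within $o(1)$ of such a time, and $X$ is Lipschitz in $t$. Since $\delta$ is arbitrary, \eqref{len} follows.

Combining \eqref{len} with $X_\eta\ge Q(w_*+k+o(1))$, we find that $X(t)-x(t)\to Z_k$ locally uniformly. So the recentered densities converge narrowly to $U_k$. They are also at most $U_k+o(1)$ on compact subsets of the interior of its support. Hence they converge in $L^1$.

If $\uu^{\,m+1}>(m+1)G(c)/a$, use \eqref{Y} with $\theta=a$ and a large constant $q$. Then \eqref{front} holds, and \eqref{pinch} is valid for all $t$, with $\sigma_\pm=\xi_\pm$. Every limit point of $X(t)$ is therefore a translate of $Z_k$ with endpoints $\xi_\pm$. This determines both the translation and $k$.
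\end{proof}

\section*{Appendix: Convergence of the approximations}

We complete the proof of Theorem \ref{flow}. The mass $M$ is fixed.

\smallskip\noindent
\underline{Step 1}: \emph{The resolvent}. Given $f\in\D_\e$ and $\lambda>0$, extend $Q$ by the value $Q(\e)$ below $\e$. The problem
$$Q(w)+\lambda\big(\Phi_\e(w_\eta)_\eta+a\big)=f',\qquad w=\e\text{ on }\partial I,$$
is the Euler--Lagrange equation of a convex coercive functional on $\e+H_0^1(I)$. So it has a solution $w\in C^2(\bar I)$. This solution is concave where $w<\e$, hence $w\ge\e$. Then $X=f-\lambda(a\eta+\Phi_\e(w_\eta))$ belongs to $\D_\e$ and solves $X+\lambda A_\e X=f$. We write $X=J^\e_\lambda f$.

The maximum principle used for Lemma \ref{comp} and \eqref{levy} shows that $A_\e$, with domain $\D_\e$, is accretive in $C(\bar I)$, and that
\begin{equation}\tag{A}\label{res}
\|A_\e J^\e_\lambda f\|_\infty\le\|A_\e f\|_\infty,\qquad d(J^\e_\lambda f_1,J^\e_\lambda f_2)\le(1+a\lambda)\,d(f_1,f_2).
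\end{equation}

\smallskip\noindent
\underline{Step 2}: \emph{Convergence of the resolvent}. Let $f$ be smooth with $f'>0$ on $\bar I$, and let $f^\e\to f$ uniformly be the family built in Section 2. The functions $X^\e=J^\e_\lambda f^\e$ are uniformly bounded. By the elliptic maximum principle, $w^\e$ lies above every arch that lies under $P((f^\e)')$. So the $X^\e$ are locally equi--Lipschitz in $I$.

Let $X^1$ and $X^2$ be locally uniform limits along two sequences $\e=\e_n$ and $\delta=\delta_n$. Being monotone and bounded, they extend continuously to $\bar I$. Put $z^i=(f-X^i)/\lambda-a\eta$ and $\gamma(z)=(|z|-c)_+\sign z$. Note that $\e g_\e\to\gamma$ uniformly on $\R$.

The function $\Pi^\e=\e w^\e$ has bounded derivative $\e g_\e(z^\e)$ and equals $\e^2$ on $\partial I$. Hence $w^\e\le C/\e$ and $0\le\Pi^\e v^\e\le C\e^{1/(m+1)}$. Integration by parts gives
\begin{align*}
\lambda\int_I\big(\gamma(z^1)-\gamma(z^2)\big)(z^1-z^2)&=\lim\int_I(\Pi^\e-\Pi^\delta)_\eta\,(X^\delta-X^\e)\\
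&=\lim\int_I(\Pi^\e-\Pi^\delta)(v^\e-v^\delta)\le0 .
\end{align*}
Since $\gamma$ is nondecreasing, $\gamma(z^1)=\gamma(z^2)$ on $\bar I$.

Next fix a small $h>0$, and let $\eta_n$ maximize $X^\e(\eta)-X^\delta(\eta+h)$ on $[-M/2,M/2-h]$. The boundary conditions and the interior lower bound on $w$ show that $\eta_n$ is interior for large $n$. Therefore
$$\Phi(w^\e_\eta(\eta_n))\ge\Phi(w^\delta_\eta(\eta_n+h)).$$
Along a subsequence $\eta_n\to\eta_h$. By monotonicity,
$$\limsup X^\e(\eta_n)\le X^1(\eta_h),\qquad\liminf X^\delta(\eta_n+h)\ge X^2(\eta_h+h).$$
Because $\eta_n$ is a maximizer, both sequences converge to these values, and $\eta_h$ maximizes $X^1-X^2(\cdot+h)$. Using $\Phi(w^\e_\eta)=z^\e-\e g_\e(z^\e)$, we obtain
$$\big(z^1-\gamma(z^1)\big)(\eta_h)\ge\big(z^2-\gamma(z^2)\big)(\eta_h+h).$$
Letting $h\to0$, we find a maximum point of $X^1-X^2$ at which $z^1\ge z^2$. Since $X^1-X^2=\lambda(z^2-z^1)$, this gives $X^1\le X^2$. By symmetry $X^1=X^2$, so the whole family $J^\e_\lambda f^\e$ converges in $d$.

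Such functions $f$ are dense. By \eqref{res} and completeness, whenever $f^\e\in\D_\e$ converges in $d$, so does $J^\e_\lambda f^\e$, and its limit depends only on that of $f^\e$.

\smallskip\noindent
\underline{Step 3}: \emph{Conclusion}. We use the following result of Crandall and Liggett \cite{CL}. Let $A$ be accretive in a Banach space, with domain contained in the range of $\mathrm{Id}+\lambda A$ for all $\lambda>0$. Then every $C^1$ solution of $X'+AX=0$ satisfies
$$\big\|X(t)-(\mathrm{Id}+\tfrac tnA)^{-n}X(0)\big\|\le2t\,n^{-1/2}\|AX(0)\| .$$
Thus $d\big(X^\e(t),(J^\e_{t/n})^nX^\e_0\big)\le2t\Lambda n^{-1/2}$ for every $\e$. For fixed $n$, Step 2 shows that $(J^\e_{t/n})^nX_0^\e$ converges to a limit that depends only on $\mu_0$. Hence so does $X^\e(t)$. The convergence is locally uniform in $t$ because $|X^\e_t|\le\Lambda$. \qed

\end{document}
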